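\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{^{\top}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\PV}{\mathsf{PV}}
\newcommand{\VP}{\mathsf{VP}}
\newcommand{\VTC}{\mathsf{VTC}^0}
\newcommand{\Vone}{\mathsf{V}^1}
\newcommand{\TV}{\mathsf{TV}^1}
\newcommand{\Sone}{\mathsf{S}^1_2}
\newcommand{\Tone}{\mathsf{T}^1_2}
\DeclareMathOperator{\adj}{adj}

\title{Linear Programming Duality and Bounded Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Linear programs can be solved in polynomial time, but it does not follow
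that their duality theorem can be proved with polynomial-time concepts.
We show that it can: LP duality, the minimax theorem, and the theorems of
Gordan, Farkas and Tucker are provable in Cook's theory of polynomial-time
reasoning. Conversely, each of them axiomatizes that theory over the weak
base theory $\VTC$. With exponentially many constraints, Tucker's theorem
becomes equivalent to Buss's theory $\Sone$, and the minimax theorem
to~$\Tone$.
\end{abstract}

\section{Introduction and summary}

In 1975, Cook \cite{Cook} proposed to call a proof \emph{feasibly
constructive} if the objects it builds, and the properties to which it
applies induction, are computable in polynomial time. He made this precise
with the theory $\PV$. Such proofs give efficient algorithms, and they
translate into short propositional proofs. Finding the weakest theory of
this kind that proves a given theorem is the aim of \emph{bounded reverse
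mathematics} \cite{CN}. Feasible proofs are known, for example, for the
determinant identities \cite{SC,TC}, for the duality of weighted bipartite
matching \cite{LeCook}, and for the PCP theorem \cite{Pich}.

We settle this question for the duality theory of linear inequalities. To
our knowledge its strength has not been determined before. The question is
an instance of the general program, and we do not know of an explicit
statement of it in print.

The textbook proofs of LP duality are not feasible. Fourier--Motzkin
elimination creates exponentially many inequalities. The simplex method,
or the choice of a best basic solution, needs an induction of exponential
length, which is the principle behind Buss's theory $\Tone$ \cite{Buss}.
Nor does Khachiyan's polynomial-time algorithm \cite{Kh} answer the
question by its mere existence, because an efficient algorithm need not
have a feasible correctness proof. For example, primality is decidable in
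polynomial time, but a proof in $\PV$ that every rejected number has a
proper divisor would give a polynomial-time factoring algorithm. The usual
analysis of the ellipsoid method compares volumes of convex bodies, and
volume is not a polynomial-time concept.

We use the two-sorted theories $\VTC\subseteq\VP\subseteq\Vone\subseteq\TV$
of Cook and Nguyen \cite{CN}. The last three correspond to (first-order)
$\PV$, $\Sone$ and $\Tone$. The first suffices for the rules of matrix
arithmetic, and hence to state the theorems.

Our first main result, Theorems \ref{t-vp} and~\ref{t-equiv}, is that $\VP$
proves LP duality, the minimax theorem, and the theorems of Gordan, Farkas
and Tucker, and that each of these is \emph{equivalent} to $\VP$
over~$\VTC$. So no smaller theory that contains $\VTC$ proves any of them.
This does not rest on any assumption from complexity theory.

Our second main result, Theorem~\ref{t-succ}, concerns systems with
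exponentially many constraints that are described by a polynomial-time
function. Here the classical theorems have different axiomatic content.
Tucker's theorem is equivalent to $\Vone$, and the minimax theorem is
equivalent to~$\TV$. Relative to an oracle, the former therefore does not
prove the latter. If violated constraints can be found in polynomial time,
then $\VP$ suffices for the Lemma of Farkas and for the minimax theorem.
As an application, $\VP$ proves that submodular functions attain their
minimum.

The upper bounds come from one procedure. It proposes a solution, is shown
a constraint for which the proposal fails, and proposes again. We prove
in $\VP$ that it fails only polynomially often. The proof never refers to
a true solution, whose existence is what has to be shown.

Section~\ref{s-state} describes the theories and the five theorems.
Section~\ref{s-cara} provides the linear algebra. Section~\ref{s-gordan}
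gives the procedure for Gordan's theorem, and Section~\ref{s-tucker}
extends it to Tucker's theorem. The converse is shown in
Section~\ref{s-conv}. Section~\ref{s-succ} treats exponentially large
systems. In Section~\ref{s-disc} we compare our results and methods with
earlier work.

\section{Bounded arithmetic and five duality theorems}
\label{s-state}

The theories have two sorts of objects, unary numbers and binary strings.
Dimensions, numbers of steps and bit lengths are unary, and $n\ge1$
throughout. Integers, vectors, matrices and lists are coded as strings.
A rational vector or matrix is stored as an integer one together with a
positive denominator. We write $\|\cdot\|$ for the largest absolute value
of an entry, $\|\cdot\|_1$ for the sum of the absolute values, $e_i$ for a
unit vector, and $\0$ and $\1$ for the vectors of zeros and of ones.
Inequalities between vectors are meant componentwise.

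A formula is $\Sigma^B_0$ if all its quantifiers are bounded number
quantifiers. It is $\Sigma^B_1$ if it consists of bounded existential
string quantifiers followed by a $\Sigma^B_0$ formula. We need the
following facts from \cite[Chapters VI, VIII, IX]{CN}.

\begin{itemize}
\item
$\VTC$ defines products of integers and sums of lists of integers, and
proves the usual rules for them (see also \cite{Jer}). It has
comprehension and unary induction for $\Sigma^B_0$ formulas that use these
operations.
\item
$\VP$ is obtained by adding the axiom that the gates of every monotone
circuit with constant inputs can be assigned correct truth values. It has
a conservative extension with symbols for all polynomial-time functions,
and with comprehension and unary induction for $\Sigma^B_0$ formulas in
these symbols. We identify $\VP$ with this extension.
\item
$\Vone$ adds that $\{i\le n\mid\psi(i)\}$ exists for every $\Sigma^B_1$
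formula~$\psi$. It proves unary induction for such formulas. $\TV$ adds
induction for $\Sigma^B_1$ formulas over \emph{binary} integers. In both
theories the formulas may contain polynomial-time function symbols.
\end{itemize}

Our proofs in $\VP$ follow one pattern. We describe a loop with a unary
number of steps, and give an invariant that can be tested in polynomial
time and includes a polynomial bound on the length of the stored data.
Formally, the loop is defined by bounded recursion, with the data cut off
at that length. Induction on the number of steps then shows that the
invariant holds and that nothing is cut off.

A \emph{positive dependency} of vectors $a_1,\dots,a_m$ is a vector
$y\ge\0$, $y\ne\0$, with $\sum_ky_ka_k=\0$. In the following statements,
$A\in\Z^{n\times m}$, $b\in\Z^n$ and $c\in\Z^m$ are arbitrary, and the
unknowns $x,y,v$ are rational.

\begin{description}
\item[Tucker.]
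There are $x,y$ with $y\ge\0$, $Ay=\0$, $A\T x\ge\0$ and $y+A\T x>\0$.
\item[Gordan.]
Either $A\T x>\0$ for some $x$, or the columns of $A$ have a positive
dependency.
\item[Farkas.]
Either $Ay=b$ for some $y\ge\0$, or $A\T x\ge\0$ and $b\T x<0$ for
some~$x$.
\item[LP duality.]
If the systems $Ay\le b$, $y\ge\0$ and $A\T x\ge c$, $x\ge\0$ are both
solvable, then they have solutions with $c\T y=b\T x$.
\item[Minimax.]
There are probability vectors $x,y$ and a number $v$ with $A\T x\ge v\1$
and $Ay\le v\1$.
\end{description}

The following implications are classical \cite{Dantzig,Tucker}. We recall
their proofs to show that they use only matrix arithmetic.

\begin{proposition}
\label{p-easy}
$\VTC$ proves the implications
\[
\text{Tucker}\Rightarrow\text{Farkas}\Rightarrow\text{Gordan},
\qquad
\text{Tucker}\Rightarrow\text{LP duality}\Rightarrow
\text{Minimax}\Rightarrow\text{Gordan}.
\]
\end{proposition}

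\begin{proof}
Tucker's theorem for the matrix $[A~{-b}]$ gives the first or second
alternative of Farkas, according to whether the last component of $y$ is
positive or zero. The Lemma of Farkas for $Ay=\0$, $\1\T y=1$ gives
Gordan's theorem.

For LP duality, apply Tucker's theorem to $[I~D]$, where $I$ is the
identity matrix and
\[
D=\begin{bmatrix}0&A&-b\\-A\T&0&c\\b\T&-c\T&0\end{bmatrix}=-D\T .
\]
We obtain $s,z,p\ge\0$ with $s+Dz=\0$, $Dp\le\0$, $s+p>\0$ and $z-Dp>\0$.
So $u=p+z$ satisfies $u\ge\0$, $Du\le\0$ and $u-Du>\0$. Write $u=(x,y,t)$.
If $t=0$, then $Ay\le\0$, $A\T x\ge\0$ and $b\T x<c\T y$. This is
impossible, since solutions $\bar y,\bar x$ of the two systems give
$c\T y\le\bar x\T Ay\le0\le x\T A\bar y\le b\T x$. Hence $t>0$, and $y/t$
and $x/t$ solve the two systems, with $b\T x\le c\T y\le x\T Ay/t\le b\T x$.

For the minimax theorem, add a constant to make all entries of $A$
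positive, apply LP duality with $b=\1$ and $c=\1$, and divide the solutions
by $\1\T x=\1\T y>0$.

Finally, apply the minimax theorem to the matrix with the rows of $A$ and
of~$-A$, with row strategy $(x^+,x^-)$. If $v\le0$ then $Ay=\0$, and
otherwise $A\T(x^+-x^-)>\0$.
\end{proof}

\section{Determinants and the theorem of Carath\'eodory}
\label{s-cara}

We use the following result of Soltys and Cook \cite{SC}; see Tzameret and
Cook \cite{TC} for a treatment of integer matrices in a subtheory of~$\VP$.
There is a polynomial-time function $\det$ on square integer matrices for
which $\VP$ proves that it is multilinear and alternating in the rows and
in the columns, that $\det I=1$, and that the cofactor expansions hold.
Hence $M\adj(M)=\adj(M)M=\det(M)I$. If $\det M\ne0$, this defines
$M^{-1}$, and for an integer vector $b$,
\begin{equation}
\label{exch}
\text{replacing column $i$ of $M$ by $b$ multiplies $\det M$ by
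$(M^{-1}b)_i$.}
\end{equation}

\begin{lemma}
\label{l-det}
$\VP$ proves $|\det M|\le(n\|M\|)^n$ for $M\in\Z^{n\times n}$.
\end{lemma}

\begin{proof}
By cofactor expansion, each nonempty square submatrix $M'$ of $M$ has a
submatrix $M''$ with one row and one column fewer such that
$|\det M'|\le n\|M\|\,|\det M''|$. It is found by comparing at most $n$
determinants. Starting with $M$, repeat this $n$ times, and use induction
along the resulting list.
\end{proof}

In particular, if $\|M\|\le H$ and $H\ge1$, then
$\|\adj M\|\le(nH)^{n-1}$.

The next lemma is a form of Carath\'eodory's theorem. It also turns an
approximate positive dependency into an exact one, because its second
alternative is impossible when the coefficients are very large compared
to~$\|s\|$.

\begin{lemma}
\label{l-cara}
$\VP$ proves the following. Let $b_1,\dots,b_m\in\Z^n$ with $\|b_k\|\le H$,
where $H\ge1$. Let $\lambda\in\Q^m$, $\lambda\ge\0$, and
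$s=\sum_k\lambda_kb_k$. Then a polynomial-time function returns either a
positive dependency of $b_1,\dots,b_m$, or some $z\ge\0$ with at most $n$
nonzero components such that
\begin{equation}
\label{cara}
\textstyle\sum_kz_kb_k=s,\qquad
\1\T\lambda\le\1\T z\le n^{n+1}H^{n-1}\|s\| .
\end{equation}
\end{lemma}

\begin{proof}
Let $s_t=\sum_{k\le t}\lambda_kb_k$. After step $t$ we have a nonsingular
$n\times n$ matrix~$M$. Each column is either one of $b_1,\dots,b_t$,
labelled with its index, or an \emph{auxiliary} unit vector. The invariant
is that $z=M^{-1}s_t$ is nonnegative, is zero in the auxiliary positions,
and satisfies $\1\T z\ge\lambda_1+\dots+\lambda_t$. Only $M$ and its labels
are stored. Initially $M=I$.

For the next step let $b=b_{t+1}$ and $c=M^{-1}b$. If $c_i\ne0$ for an
auxiliary position~$i$, replace column $i$ by~$b$. The new matrix is
nonsingular by (\ref{exch}), and $z$ changes only in position~$i$, from $0$
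to~$\lambda_{t+1}$.

Otherwise $c$ is zero in the auxiliary positions. If $c\le\0$, then
$b+M(-c)=\0$ gives a positive dependency, which we return. If not, consider
\[
s_{t+1}=M(z+\theta c)+(\lambda_{t+1}-\theta)\,b .
\]
The numbers $\theta$ for which all these coefficients are nonnegative form
a closed interval that contains~$0$. It is bounded above by
$\lambda_{t+1}$, and bounded below because some $c_i$ is positive. The sum
of the coefficients is affine in~$\theta$, so at one of the endpoints it is
at least its value at~$0$. If that endpoint is $\lambda_{t+1}$, keep~$M$.
If not, then $z_i+\theta c_i=0$ holds there for some $i$ with $c_i\ne0$,
and we replace column $i$ by~$b$. In both cases the invariant is preserved.

After step $m$, we have $|\det M|\ge1$, so each component of $z=M^{-1}s$ is
at most $n(nH)^{n-1}\|s\|$. Indexing $z$ by the labels gives (\ref{cara}).
\end{proof}

\section{The theorem of Gordan}
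\label{s-gordan}

We now look for a vector $x$ with $b\T x>0$ for all $b$ in some family that
we do not know. After each guess $x$ we receive an \emph{answer} $b$ with
$b\T x\le0$.

A strategy for this task is a function $\Phi$. Its arguments are unary
numbers $n,L$ and a list $b_1,\dots,b_t$ of vectors in $\Z^n$ with
$\|b_k\|\le2^L$. It returns either a \emph{guess} $x\in\Q^n$ or a
\emph{final result}. The list is \emph{admissible} if, for each $k\le t$,
the value of $\Phi$ on $b_1,\dots,b_{k-1}$ is a guess $x$ with
$b_k\T x\le0$. Let
\[
K=n(n+L+2)+2,\qquad \tau(n,L)=64n^5K .
\]

\begin{proposition}
\label{p-gordan}
There is a polynomial-time strategy $\Phi$ for which $\VP$ proves the
following. Any final result on an admissible list is a positive dependency
of that list. On an admissible list of length $\tau(n,L)$, the strategy
returns a final result.
\end{proposition}

The idea is to keep a basis of vectors $u$ for which both $u$ and $-u$ are
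within a fixed distance of the cone spanned by the answers. In each phase
we exchange one basis vector and at least double the determinant. In the
end some $u$ is very long, and $u+(-u)=\0$ is an approximate positive
dependency.

\begin{proof}
If an answer is $\0$, it gives a positive dependency, which we return. So
assume that all answers are nonzero. Let
\[
H=2^L,\quad P=nK,\quad T=64n^4,\quad \eta=\frac1{16n^3},\quad
R=2^PH/\eta .
\]
There are $P$ phases with $T$ answers each. After $p$ phases we have an
integer matrix $U$ with columns $u_1,\dots,u_n$ such that
\begin{enumerate}
\item[(a)] $|\det U|\ge2^pR^n$;
\item[(b)] $\|U\|\le(8n^2)^pR$;
\item[(c)] each row of $U^{-1}$ has $\|\cdot\|_1$-norm at most $2^p/R$;
\item[(d)] for each $u\in\{\pm u_1,\dots,\pm u_n\}$ we have stored rational
coefficients $\alpha_k(u)\ge0$, one for each answer so far, with
$\|u-\sum_k\alpha_k(u)b_k\|\le R$.
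\end{enumerate}
For $p=0$ take $U=RI$, with empty sums in~(d).

\emph{The guesses in one phase.}
Let $p<P$ and start with $\sigma=\0$. The guess is always
$x=(U^{-1})\T\sigma$. For an answer $b_k$ we have
$0<\|U^{-1}b_k\|\le\eta$ by~(c). Let
\[
\lambda_k=\bigl\lceil\eta/\|U^{-1}b_k\|\bigr\rceil,\qquad
v_k=\lambda_kU^{-1}b_k,
\]
so that $\eta\le\|v_k\|\le2\eta$, and add $v_k$ to~$\sigma$. Before this
addition, $v_k\T\sigma=\lambda_kb_k\T x\le0$. Hence $\sigma\T\sigma$ grows
by at most $v_k\T v_k\le4n\eta^2$. After $T$ answers, the Cauchy--Schwarz
inequality gives
\begin{equation}
\label{small}
\|\sigma\|_1^2\le n\,\sigma\T\sigma\le4n^2\eta^2T=1 .
\end{equation}

\emph{The exchange.}
Classify the $T$ vectors $v_k$ of the phase by the first position $i$ in
which they have an entry of largest absolute value, and by the sign of that
entry. Let $J$ be the index set of a largest of these $2n$ classes, with
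position~$i$, and let $J'$ consist of the other indices of the phase. Then
$|J|\ge32n^3$. The vector $\gamma=\sum_{k\in J}v_k$ therefore satisfies
\begin{equation}
\label{pivot}
2=32n^3\eta\le|\gamma_i|=\|\gamma\|\le2\eta T=8n .
\end{equation}
Replace $u_i$ by the integer vector
$g=U\gamma=\sum_{k\in J}\lambda_kb_k$.

We check the invariant for $p+1$. Condition (a) follows from (\ref{exch})
and (\ref{pivot}), and (b) from $\|g\|\le8n^2\|U\|$. If $r_1,\dots,r_n$ are
the rows of the old inverse, then the new inverse has the rows
$r_i/\gamma_i$ and $r_j-(\gamma_j/\gamma_i)r_i$ for $j\ne i$. By
(\ref{pivot}) this gives~(c). In (d), the vector $g$ is itself a
nonnegative combination of answers. For $-g$ we have, in terms of the old
columns,
\[
-g=\sum_{k\in J'}\lambda_kb_k-U\sigma
  =\sum_{k\in J'}\lambda_kb_k+\sum_{j=1}^n|\sigma_j|\,\tilde u_j ,
\]
where $\tilde u_j$ is $-u_j$ if $\sigma_j\ge0$, and $u_j$ otherwise.
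Replace each $\tilde u_j$ by its stored combination. This gives nonnegative
coefficients for $-g$, with error at most $\|\sigma\|_1R\le R$
by~(\ref{small}).

\emph{Lengths.}
Let $W=(8n^2)^PR$, a number of polynomial length. Then $\|U\|\le W$, and
$\lambda_k\le\|\lambda_kb_k\|=\|Uv_k\|\le W$. The vector $\sigma$ is
computed from $U$ and the integer vector $\sum_k\lambda_kb_k$ of the
current phase. Each new coefficient in (d) is either some $\lambda_k$ or,
by (\ref{small}), at most the largest old coefficient. So all coefficients
are at most~$W$. In one phase their common denominator is multiplied by
$|\det U|$, so after $p$ phases it is at most $(nW)^{np}$ by
Lemma~\ref{l-det}. We include these bounds in the invariant.

\emph{The final result.}
After $P=nK$ phases, (a) and Lemma~\ref{l-det} give $n\|U\|\ge2^KR$. Because
$2^K\ge4n^{n+2}H^n$, some column $u$ of $U$ has $\|u\|\ge4n^{n+1}H^nR$. Let
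$\beta_k=\alpha_k(u)+\alpha_k(-u)$. By (d),
\[
\Bigl\|\sum_k\beta_kb_k\Bigr\|\le2R,\qquad
\1\T\beta\ge\frac{\|u\|-R}{H}\ge3n^{n+1}H^{n-1}R .
\]
So (\ref{cara}) cannot hold with $\beta$ in place of~$\lambda$, and
Lemma~\ref{l-cara} gives a positive dependency. We return it. The number of
answers used is $PT=\tau(n,L)$.
\end{proof}

\section{The theorem of Tucker and LP duality}
\label{s-tucker}

To pass from strict to weak inequalities we use the elimination argument
by which Adler \cite[Section~4]{Adler} and von Stengel
\cite[Section~7]{vS} derive Tucker's theorem from Gordan's. Vectors that
occur in a positive dependency may be given coefficients of either sign,
and can therefore be projected away. The proof in \cite{vS} starts from a
dependency of maximal support. We cannot assume that one exists, and build
it in at most $n$ stages.

A \emph{proposal} for a list $a_1,\dots,a_t$ of vectors in $\Z^n$ consists
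of
\begin{itemize}
\item a vector $x\in\Q^n$,
\item a set $E\subseteq\{1,\dots,t\}$, possibly empty, which defines the
matrix $B$ with columns $a_k$ for $k\in E$,
\item an integer vector $\mu>\0$ with $B\mu=\0$, and a rational
$|E|\times n$ matrix~$G$.
\end{itemize}
The proposal \emph{accepts} a vector $a$ if
\begin{equation}
\label{accept}
a\T x>0,\qquad\text{or}\qquad a\T x=0\ \text{ and }\ a=BGa,
\end{equation}
and otherwise \emph{rejects} it. The purpose of $G$ is to exhibit $a$ as a
linear combination of the columns of~$B$. For any vector $d$, with
$\kappa=\lceil\|Gd\|\rceil+1$,
\begin{equation}
\label{free}
d=BGd\quad\Longrightarrow\quad -d=B(\kappa\mu-Gd),\quad\kappa\mu-Gd>\0 .
\end{equation}

Consider a function $\Psi$ of $n$, $L$ and a list of vectors in $\Z^n$ with
$\|a_k\|\le2^L$. We call the list a \emph{run} if each $a_k$ is rejected by
the value of $\Psi$ on $a_1,\dots,a_{k-1}$.

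\begin{proposition}
\label{p-tucker}
There is a polynomial-time function $\Psi$ for which $\VP$ proves the
following. Its value on any run is a proposal for that run, and every run
has length at most $n\,\tau(n,L')$, where $L'=n(n+L)$.
\end{proposition}

\begin{proof}
The list is processed in stages $r=0,1,\dots,n$. In stage $r$ we have $E$,
$B$ and $\mu$ as in a proposal, and a nonsingular $n\times n$ matrix~$M$.
Exactly $r$ columns of $M$ are vectors $a_k$ with $k\in E$, labelled
with~$k$. The others are auxiliary unit vectors. Initially $E$ is empty and
$M=I$.

Let $C$ be $\adj M$ with the rows in the labelled positions replaced by
zero. Let $G$ have as its row $k\in E$ the row of $M^{-1}$ in the position
labelled~$k$, or zero if there is no such position. If $Ca=\0$, then
$M^{-1}a$ vanishes in the auxiliary positions, so
\begin{equation}
\label{kernel}
Ca=\0\quad\Longrightarrow\quad a=BGa .
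\end{equation}
If $\|a\|\le2^L$, then $\|Ca\|\le(n2^L)^n\le2^{L'}$.

Apply $\Phi$, with parameters $n$ and $L'$, to the vectors $Ca_k$ for the
$a_k$ received in the current stage. If it returns a guess $\xi$, we
propose $x=C\T\xi$ together with $E,\mu,G$. Suppose that this proposal
rejects the next vector~$a$. Then $(Ca)\T\xi=a\T x\le0$, so the list given
to $\Phi$ stays admissible. Moreover $Ca\ne\0$, since otherwise $a\T x=0$
and $a$ would be accepted by~(\ref{kernel}).

After at most $\tau(n,L')$ vectors, $\Phi$ returns a positive
dependency~$\nu$. Scale it to be integral, and let $J$ be its support. Then
$d=\sum_{k\in J}\nu_ka_k$ satisfies $Cd=\0$. By (\ref{kernel}) and
(\ref{free}),
\[
\sum_{k\in J}\nu_ka_k+B(\kappa\mu-Gd)=\0,
\]
where all coefficients are positive. Replace $E$ by $E\cup J$, and $\mu$ by
these coefficients multiplied by $|\det M|$. Take any $k\in J$. Because
$Ca_k\ne\0$, the vector $M^{-1}a_k$ is nonzero in some auxiliary position.
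Replace that column of $M$ by~$a_k$. By (\ref{exch}), $M$ stays
nonsingular. Stage $r+1$ begins, with $\Phi$ applied to the empty list.

In stage $n$ we have $C=0$, so no vector is rejected. This gives the bound
on the length of a run.

It remains to bound the stored data. The columns of $M$ are input vectors
or unit vectors. So the lengths of $C$ and $G$, and hence of $\nu$, $d$ and
$\kappa$, are bounded by a polynomial in $n$ and $L$ that does not depend on
the stage. Each stage therefore adds at most a fixed polynomial number of
bits to the entries of~$\mu$.
\end{proof}

\begin{theorem}
\label{t-vp}
$\VP$ proves the theorems of Tucker, Gordan and Farkas, LP duality, and the
minimax theorem. In each case it proves that a polynomial-time function
computes the asserted vectors.
\end{theorem}

\begin{proof}
By Proposition~\ref{p-easy} and its proof it suffices to consider Tucker's
theorem. Let $A$ have the columns $A_1,\dots,A_m$ and let $\|A\|\le2^L$.
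Start with the empty run. As long as the proposal of $\Psi$ rejects a
column, append the first such column to the run. By
Proposition~\ref{p-tucker}, after polynomially many steps we have a
proposal that accepts all columns. In particular $A\T x\ge\0$.

Let $Z=\{j\mid A_j\T x=0\}$ and $d=\sum_{j\in Z}A_j$. Then $d=BGd$ by
(\ref{accept}). By (\ref{free}), $-d$ is a nonnegative combination of
columns of~$A$. Adding the two expressions gives $y\ge\0$ with $Ay=\0$ and
$y_j\ge1$ for all $j\in Z$. Hence $y+A\T x>\0$.
\end{proof}

Universal theorems of $\VP$ translate into polynomial-size extended Frege
proofs \cite{Cook,CN}. So there are polynomial-size circuits that return,
for any system $Ay=b$, $y\ge\0$ of a given size, a solution or a Farkas
certificate, and the tautologies that express this have polynomial-size
extended Frege proofs.

\section{Evaluating circuits with Gordan's theorem}
\label{s-conv}

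Linear programming is $\mathsf P$-complete \cite{DLR}, even for covering
programs \cite{TX}. For a converse of Theorem~\ref{t-vp} we need a
reduction of this kind whose correctness proof does not assume that the
circuit has an evaluation. We also have to refute the unwanted alternative
of Gordan's theorem without knowing a solution.

\begin{theorem}
\label{t-equiv}
Over $\VTC$, each of the following is equivalent to $\VP$: Tucker's
theorem, Gordan's theorem, the Lemma of Farkas, LP duality, and the minimax
theorem.
\end{theorem}

\begin{proof}
By Theorem~\ref{t-vp} and Proposition~\ref{p-easy}, it remains to evaluate
monotone circuits in $\VTC$ with the help of Gordan's theorem.

It suffices to evaluate circuits of NOR gates with arbitrary fan-in.
Namely, represent a gate $g$ by two NOR gates $g^+$ and $g^-$, for its
value and its negation. If $g$ is an OR, then $g^-$ is the NOR of the $h^+$
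for the inputs $h$ of~$g$, and $g^+$ is the NOR of~$g^-$. If $g$ is an AND,
exchange the signs. The constants are the empty OR and the empty AND.

So let $1,\dots,n$ be NOR gates, where gate $j$ has the set of inputs
$N_j\subseteq\{1,\dots,j-1\}$. Define $A\in\{0,1\}^{n\times n}$, $c$ and
$\delta$ by
\[
(Az)_j=z_j+\sum_{i\in N_j}z_i,\qquad c_j=2^{n-j},\qquad\delta=2^{-n-1}.
\]
Apply Gordan's theorem, after clearing the denominator of~$\delta$, to the
system
\begin{equation}
\label{strict}
z>\0,\quad y>\0,\quad t>0,\qquad
Az>t\1,\quad A\T y<tc,\quad c\T z-\1\T y<\delta t .
\end{equation}
Suppose that it gives a positive dependency. Its coefficients $p,q,r$ for
the last three groups of inequalities are nonnegative and satisfy
\[
A\T p\le rc,\qquad Aq\ge r\1,\qquad c\T q+\delta r\le\1\T p .
\]
Its other coefficients are the slacks of these conditions. If $r>0$, then
$r\1\T p\le p\T Aq\le rc\T q$ contradicts the third condition. If $r=0$,
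then $p=\0$, because $A$ is nonnegative with unit diagonal. Then $q=\0$ by
the third condition, and all slacks are zero. This is also a contradiction.

Hence (\ref{strict}) has a solution, which we scale so that $t=1$. Let
$w=Az-\1$ and $s=c-A\T y$. Since $y\le c$,
\[
y_j+s_j\ge c_j-\sum_{i>j}c_i=1 .
\]
Furthermore $s\T z+y\T w=c\T z-\1\T y<\delta$, and all terms on the left are
nonnegative. Therefore
\begin{equation}
\label{near}
0\le z_j-\max\Bigl\{0,\,1-\sum_{i\in N_j}z_i\Bigr\}
=\min\{z_j,w_j\}\le s_jz_j+y_jw_j<\delta .
\end{equation}

Let $Z_j=1$ if $z_j>1/2$, and $Z_j=0$ otherwise. Let
$Z'_j=\max\{0,1-\sum_{i\in N_j}Z_i\}$, which is the NOR of the $Z_i$ for
$i\in N_j$. Both vectors exist by comprehension. We show by induction that
$Z_j=Z'_j$ and $|z_j-Z_j|\le2^{j-1}\delta$ for all~$j$. This induction is
available in $\VTC$ because $z$ is given. If the claim holds for all $i<j$,
then by (\ref{near})
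\[
|z_j-Z'_j|\le\delta+\sum_{i<j}2^{i-1}\delta=2^{j-1}\delta\le1/4,
\]
which proves it for~$j$. So $Z$ is a correct evaluation of the circuit.
\end{proof}

\section{Exponentially many constraints}
\label{s-succ}

A \emph{succinct family} consists of vectors $a(w)\in\Z^n$ with
$\|a(w)\|\le2^L$, one for each $w\in\{0,1\}^\ell$. Here $n,L,\ell$ are
unary and $a$ is a polynomial-time function, possibly with parameters.
Vectors indexed by all $w$ are too long to exist in our theories. They are
replaced by lists of indices with coefficients. This gives the following
axiom schemes, with one instance for each choice of the functions.

\begin{description}
\item[Succinct Tucker.]
There are a list $w_1,\dots,w_t$ and a proposal for $a(w_1),\dots,a(w_t)$
that accepts every~$a(w)$.
\item[Succinct Farkas.]
For a succinct family $(a(w),\beta(w))\in\Z^{n+1}$, either some $z$
satisfies $a(w)\T z\le\beta(w)$ for all~$w$, or there is a
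\emph{certificate}: a list $w_1,\dots,w_t$ and $y\ge\0$ with
$\sum_ky_ka(w_k)=\0$ and $\sum_ky_k\beta(w_k)<0$.
\item[Succinct minimax.]
There are a list $w_1,\dots,w_t$, probability vectors $x,y$ and a number
$v$ such that $x\T a(w)\ge v$ for all $w$, and $\sum_ky_ka(w_k)\le v\1$.
\end{description}

The first scheme says that $a(w)\T x\ge0$ for all~$w$, with strict
inequality unless $a(w)$ is in the span of the vectors of a listed positive
dependency. By (\ref{free}), each vector of the family that lies in this
span occurs in a positive dependency itself. This is the partition that
Tucker's theorem asserts.

We begin with the case where violated constraints can be found. The
following is a feasible version of the theorem of Gr\"otschel, Lov\'asz and
Schrijver \cite{GLS} that separation suffices to solve a system of
inequalities.

\begin{proposition}
\label{p-sep}
Let $S$ be a polynomial-time function from $\Q^n$ to $\{0,1\}^\ell$. Then
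$\VP$ proves that a polynomial-time function returns either a certificate
or some $z$ with $a(S(z))\T z\le\beta(S(z))$. In particular, $\VP$ proves
succinct Farkas under the hypothesis that $S(z)$ is a violated inequality
whenever $z$ violates one.
\end{proposition}

\begin{proof}
We build a run in $\Z^{n+1}$ from the vectors $\hat a(w)=(-a(w),\beta(w))$
and $e=e_{n+1}$. Let $x=(x',x_{n+1})$ be the vector in the current
proposal. If $e$ is rejected, append it. If $e$ is accepted and
$x_{n+1}=0$, then $e=BGe$. By (\ref{free}),
$-e=y_0e+\sum_ky_k\hat a(w_k)$ with nonnegative coefficients, and the $y_k$
form a certificate.

Otherwise $x_{n+1}>0$. Let $z=x'/x_{n+1}$ and $w=S(z)$. If
$a(w)\T z\le\beta(w)$, return~$z$. If not, then $\hat a(w)\T x<0$, so
$\hat a(w)$ is rejected and we append it. By Proposition~\ref{p-tucker} this
stops after polynomially many steps.
\end{proof}

The following is our second main result.

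\begin{theorem}
\label{t-succ}
\leavevmode
\begin{enumerate}
\item[\textup{(a)}]
Over $\VP$, succinct Tucker is equivalent to $\Vone$, and it implies
succinct Farkas.
\item[\textup{(b)}]
Over $\VP$, succinct minimax is equivalent to $\TV$.
\item[\textup{(c)}]
$\VP$ proves succinct minimax under the hypothesis that a given
polynomial-time function returns, for each probability vector~$x$, some $w$
that minimizes $x\T a(w)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The statement ``there are $w_1,\dots,w_t$ such that
$a(w_1),\dots,a(w_t)$ is a run'' is $\Sigma^B_1$. It is true for $t=0$, and
false for $t=n\,\tau(n,L')+1$ by Proposition~\ref{p-tucker}. So $\Vone$
proves that it is true for some $t$ and false for $t+1$. The proposal of
$\Psi$ on such a run of length $t$ accepts every~$a(w)$.

Conversely, let $\psi(i)$ be a $\Sigma^B_1$ formula. For $1\le i\le n$ we
can write it as $\exists W\in\{0,1\}^h\,\varphi(i,W)$ with $\varphi$
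decidable in polynomial time. Define a family indexed by triples
$(i,W,\pm)$, with the vector $\pm e_i$ if $\varphi(i,W)$ holds. All other
indices get the vector~$\0$. Take a proposal that accepts the whole family.
If $\psi(i)$ holds, then $e_i$ and $-e_i$ are both accepted. So $x_i=0$ and
$e_i=BGe_i$, and row $i$ of $B$ is nonzero. If row $i$ of $B$ is nonzero,
then some listed triple contains a witness for $\psi(i)$. Hence
$\{i\mid\psi(i)\}$ exists as the set of nonzero rows of~$B$. This is the
axiom of~$\Vone$.

For succinct Farkas, take a proposal that accepts $e$ and all $\hat a(w)$.
As in the proof of Proposition~\ref{p-sep}, it gives a certificate if
$x_{n+1}=0$, and a solution otherwise.

(b) Assume succinct minimax. Let $\psi(X)$ be a $\Sigma^B_1$ formula, where
$\psi(0)$ is true and $\psi(Y)$ is false for a binary integer $Y>0$. For
$0\le X\le Y$ write $\psi(X)$ as $\exists W\in\{0,1\}^h\,\varphi(X,W)$.
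Consider the game with a single row whose entry in column $(X,W)$ is $-X$
if $X\le Y$ and $\varphi(X,W)$ holds. All other entries are~$1$. Some
listed column has an entry that is at most $v$, and hence least among all
entries. It gives the largest $X\le Y$ with $\psi(X)$. Then $X<Y$ and
$\psi(X+1)$ is false. This is the induction axiom of~$\TV$.

For the converse we work in $\TV$, where succinct Farkas holds by~(a). By
Theorem~\ref{t-vp}, each nonempty list of columns defines a game whose
value and optimal strategies are computed by a polynomial-time function.
Call a list \emph{small} if it has exactly $n+1$ members, with repetitions
allowed. We claim that for each rational~$u$,
\begin{equation}
\label{test}
\begin{array}{l}
\text{either some probability vector $x$ has $x\T a(w)\ge u$ for all $w$,}\\
\text{or some small list has value less than $u$.}
\end{array}
\end{equation}
Apply succinct Farkas to the inequalities of the first alternative, with
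the denominator of $u$ cleared. If it gives a certificate, then no
probability vector guarantees $u$ against the columns $a(w_k)$ that occur
in it. So the game with these columns has value less than~$u$. Apply
Lemma~\ref{l-cara} to the vectors $(a(w_k),1)$, with an optimal column
strategy as~$\lambda$. These vectors have no positive dependency. We obtain
a column strategy with the same payoffs that uses at most $n+1$ columns.
This shows (\ref{test}).

Small lists have bounded length. So there is a unary $p$ such that all
their values have denominators at most $2^p$, and two different values
differ by at least $2^{-2p}$. Let $f$ assign to a small list the integer
part of $2^{2p}$ times its value, and let $f_0$ be one value of~$f$. The
$\Sigma^B_1$ statement ``some small list has $f\le f_0-X$'' is true for
$X=0$ and false for large~$X$. By the induction axiom of $\TV$, the function
$f$ has a minimum. Hence there is a small list of least value~$v$. For
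$u=v$ the first alternative in (\ref{test}) must hold. Together with an
optimal column strategy for that list, this proves succinct minimax.

(c) Under the hypothesis, a violated inequality of the first alternative in
(\ref{test}) can be found in polynomial time. By Proposition~\ref{p-sep},
$\VP$ proves (\ref{test}), with the outcome computed by a polynomial-time
function. We keep numbers $u_0<u_1$, a vector $x$ that guarantees $u_0$,
and a small list of value $v<u_1$. By the hypothesis this invariant can be
tested in polynomial time. Start with $u_0=-2^L$ and $u_1=2^L+1$, and apply
(\ref{test}) to the midpoint $L+2p+2$ times. Then $u_1-u_0<2^{-2p}$. Every
small list has value at least $u_0$, so $v$ is the least such value. We
conclude as in~(b).
\end{proof}

Kraj\'{\i}\v{c}ek \cite{Kra} showed that $\Sone=\Tone$ implies
$\mathsf P^{\mathsf{NP}}=\mathsf P^{\mathsf{NP}[O(\log n)]}$, and that the
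two theories differ when an uninterpreted predicate is added to the
language. So succinct Tucker does not prove succinct minimax over $\VP$,
unless these complexity classes coincide. Our proofs use the function $a$
only by evaluating it, and remain valid with such a predicate. In that
setting the minimax theorem is strictly stronger than Tucker's theorem,
without any assumption.

By part (b) and its proof, the statement that every polynomial-time
function on $\{0,1\}^\ell$ attains a minimum has the full strength
of~$\TV$. For submodular functions, $\VP$ is enough. The proof uses the
greedy vectors of Edmonds, as in \cite[Chapter~10]{GLS}.

\begin{proposition}
\label{p-sub}
Let $f$ be an integer-valued polynomial-time function on the subsets of
$\{1,\dots,n\}$. Then $\VP$ proves: if
$f(X)+f(Y)\ge f(X\cup Y)+f(X\cap Y)$ for all $X,Y$, then $f$ attains its
minimum.
\end{proposition}

\begin{proof}
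Assume $f(\emptyset)=0$ and $|f|\le2^L$. For a permutation $\pi$ let
$P_i=\{\pi(1),\dots,\pi(i)\}$, and let $g_\pi$ have the entry
$f(P_i)-f(P_{i-1})$ in position $\pi(i)$. For an integer $u$ consider the
system
\begin{equation}
\label{greedy}
\0\le z\le\1,\qquad g_\pi\T z\le u\quad\text{for all }\pi .
\end{equation}
Let $S(z)$ be a violated bound if there is one, and otherwise a permutation
that sorts $z$ in decreasing order. Apply Proposition~\ref{p-sep}.

Suppose that it returns~$z$, and let $\pi=S(z)$. With $z_{\pi(0)}=1$ and
$z_{\pi(n+1)}=0$, the number
$g_\pi\T z=\sum_{i=0}^n(z_{\pi(i)}-z_{\pi(i+1)})f(P_i)$ is a convex
combination of the $f(P_i)$. So we find a set $P_i$ with $f(P_i)\le u$.

Suppose that it returns a certificate. For any $X$ and $\pi$, and any $i$
with $\pi(i)\in X$, submodularity gives
$f(P_i)-f(P_{i-1})\le f(X\cap P_i)-f(X\cap P_{i-1})$. By summation, the
indicator vector $z$ of $X$ has $g_\pi\T z\le f(X)$. Since (\ref{greedy})
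has no solution, $f(X)>u$ for all~$X$.

Binary search on $u$, keeping the last set and the last certificate found,
now gives a minimizer.
\end{proof}

\section{Discussion and related work}
\label{s-disc}

The closest results in bounded arithmetic that we know of concern linear
equations and special linear programs. Soltys and Cook \cite{SC} and
Tzameret and Cook \cite{TC} develop determinants, which we use in
Section~\ref{s-cara}. L\^e and Cook \cite{LeCook} verify the Hungarian
method in $\VP$, which gives LP duality for the assignment problem.
Theorem~\ref{t-vp} covers all rational linear programs, and
Theorem~\ref{t-equiv} shows that the theory cannot be weakened. The duality
theorems have also been studied in constructive analysis \cite{BS} and
verified in proof assistants \cite{DK}. Those settings do not restrict the
computational complexity of the induction hypotheses.

The ingredients of Section~\ref{s-gordan} come from algorithms for linear
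programming. The estimate (\ref{small}) is the perceptron argument
\cite{Nov}. Alternating such steps with a change of coordinates is the
principle of the rescaling methods of Betke \cite{Betke}, Dunagan and
Vempala \cite{DV}, Chubanov \cite{Chu}, and Dadush, V\'egh and Zambelli
\cite{DVZ1}. Exchanging a basis vector so that the determinant doubles is
familiar from barycentric spanners \cite{AK}. Dadush, V\'egh and Zambelli
\cite{DVZ2} obtain approximate Farkas certificates from a separation oracle
and make them exact by passing to subspaces. We claim no improvement in
running time over any of these methods. Our variant is arranged so that
progress is certified by the explicit data (a)--(d), whose lengths are
easily bounded.

Runs are student--teacher computations in the sense of Kraj\'{\i}\v{c}ek,
Pudl\'ak and Takeuti \cite{KPT}. This explains the difference between parts
(a) and (b) of Theorem~\ref{t-succ}. For Tucker's theorem, polynomially
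many counterexamples suffice, however they are chosen. A proposed optimal
value can be refuted exponentially often by small improvements.

We have not determined the exact strength of succinct Farkas. It is
provable in $\Vone$, and it implies the replacement principle: if each
$i\le n$ has a witness $W$ for a polynomial-time property $\varphi(i,W)$,
then there is a list of such witnesses. To see this, take the inequality
$\1\T z\ge1$, and the inequality $z_i\le0$ for each pair $(i,W)$ that
satisfies~$\varphi$. The system has no solution, and a certificate must
contain a pair for each~$i$. Cook and Thapen \cite{CT} showed that $\PV$
does not prove replacement unless integers can be factored in probabilistic
polynomial time. So if factoring is hard in this sense, the function $S$ in
Proposition~\ref{p-sep} cannot be dispensed with. Whether succinct Farkas
implies all of $\Vone$ remains open.

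\end{document}
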